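\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the improved dimension dependence\\ of a proximal algorithm for sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fan, Yuan and Chen on the restricted Gaussian oracle (RGO). The theorem says that, for an $L_\alpha$-$\alpha$-semi-smooth potential, approximate rejection sampling realizes the RGO with $\cO(1)$ function values at a step size of order $L_\alpha^{-2/(1+\alpha)}d^{-\alpha/(1+\alpha)}$, up to one logarithm. It yields the $\tilde\cO(\kappa\sqrt d)$ complexity of the proximal sampler. Our proof bounds one moment of the acceptance ratio by Talagrand's Gaussian transport inequality, whose short proof is included. This moment shows that the output density is pointwise at most $1+\eps$ times the target density. The original guarantees in total variation, Wasserstein distance and $\chi^2$-divergence follow with their original constants, and the same argument covers composite potentials and inexact proximal steps. The concentration inequality on which the original proof rests is not needed. We recover it separately, in a sharper form that extends to distributions satisfying a log-Sobolev inequality.
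\end{abstract}

\section{Introduction}

Drawing samples from a density $\nu\propto\exp(-f)$ on $\R^d$ is a basic computational problem in statistics and machine learning. The proximal sampler of \citet{LST} reduces it to repeated calls of the restricted Gaussian oracle (RGO), which samples from
\[
\pi_y(x)\propto\exp\Big(-f(x)-\frac{\|x-y\|^2}{2\eta}\Big).
\]
The number of calls scales as $1/\eta$, so one wants a cheap RGO with a large step size $\eta$. \citet{FYC}, henceforth FYC, consider potentials that are $L_\alpha$-$\alpha$-semi-smooth:
\begin{equation}\label{eq:semi}
\|f'(u)-f'(v)\|\le L_\alpha\|u-v\|^\alpha\quad\text{for all }u,v\in\R^d,\qquad L_\alpha>0,\ \alpha\in[0,1].
\end{equation}
Their main theorem (Theorem 3; we use the arXiv numbering) states that Algorithm~\ref{alg:rgo} below samples from $\pi_y$ within total variation $\zeta$, with $\cO(1)$ expected evaluations of $f$, as soon as
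\begin{equation}\label{eq:M}
\eta\le\frac1{49M\,(1+\log(1+12/\zeta))},\qquad\text{where}\quad M:=L_\alpha^{\frac2{1+\alpha}}d^{\frac\alpha{1+\alpha}}.
\end{equation}
In this work we give a simpler proof of this theorem and of its variants.

\paragraph{Contribution}
The proof has three steps. First, the inequality $u^\alpha\le1+u$ replaces \eqref{eq:semi} by an affine bound that involves only $M$ and $d$, so $\alpha$ disappears at the outset. Second, a coupling shows that the acceptance ratio $\rho$ has $L^\lambda$ norm at most $e^{1/3}<2$ for $\lambda=1/(6\eta M)$. Hence truncating $\rho$ at $2$ removes exponentially little mass. Third, truncation only removes mass, so the output density is pointwise at most $(1+\eps)\pi_y$. This one statement replaces several separate arguments (Table~\ref{tab}).

\begin{table}[ht]
\centering\small
\caption{The steps of the two proofs.}\label{tab}
\renewcommand{\arraystretch}{1.25}
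\begin{tabular}{|p{3.5cm}|p{6.3cm}|p{5cm}|}
\hline
Step & FYC & This work\\ \hline
Exponent $\alpha$ & three cases, two-parameter optimization & $u^\alpha\le1+u$\\ \hline
Gaussian input & Maurey--Pisier rotation, Laplace transform of $\|X\|^2$ & Talagrand's inequality, $\E\|X\|^2$\\ \hline
Truncation error & tail bound, union bound, dyadic sum & one moment of $\rho$\\ \hline
$\chi^2$ guarantee & separate conditional tail analysis & immediate\\ \hline
Composite $f$, inexact proximal step & two more concentration inequalities & included in the same theorem\\ \hline
Error over $T$ steps & telescoping, diffusion coupling, R\'enyi composition & integrate the pointwise bound\\ \hline
\end{tabular}
\end{table}

\paragraph{Related works}
Algorithm~\ref{alg:rgo} is due to FYC, who built on \citet{GLL}. \citet{AC} obtained the $\sqrt d$ rate for smooth potentials through warm starts for MALA. Other algorithms have since improved on this rate \citep{CCLZ,Guo}; our subject is the proof, not the rate.

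The tools we use are classical. The transport inequality is from \citet{Tal}. Applying such inequalities to conditioned measures is the method of \citet{Marton}, and their link with exponential moments is due to \citet{BG}. Deviation bounds for semi-convex and other non-Lipschitz functions are derived from functional inequalities in \citet{GRS} and \citet{GJ}. Trading H\"older smoothness for ordinary smoothness plus an additive error is standard in optimization \citep{DGN} and was used for the RGO by \citet{LC}. A pointwise bound on the bias of a proximal sampler appears, for convex bodies, in \citet{KVZ}.

\paragraph{Comparison to later proofs}
The closest later arguments that we know concern different algorithms. \citet[Theorem 3.3]{CCDR} recover the step size of FYC using gradients only. They keep the trigonometric path of Maurey and Pisier, and add a clipped path-integral estimator and a Poisson Bernoulli factory. \citet{LiuChewi} treat smooth or Lipschitz $f$, plus a convex term with its own RGO. They bound R\'enyi divergences between proposal and target by the log-Sobolev inequality and an exponential moment of the squared gradient, and then bound the conductance of a Metropolis chain. The log-Sobolev entropy method is also used for Gaussian proposals in \citet[Lemma 17]{YGC}. Our proof needs no rotation, no exponential moment of the gradient, no tail estimate and no inner Markov chain, and it treats all $\alpha$ at once.

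\paragraph{Organization}
\S\ref{sec:bg} collects the background. The main theorem is proved in \S\ref{sec:rgo}, from three short lemmas whose proofs are in Appendix~\ref{app:lem}. The sampling bounds are derived in \S\ref{sec:cx} and extended to composite potentials in \S\ref{sec:comp}. \S\ref{sec:end} concludes.

\section{Background: the proximal sampler and Talagrand's inequality}\label{sec:bg}

Throughout, $f$ is locally Lipschitz and $f'$ is a choice of subgradient that equals $\nabla f$ almost everywhere. We identify measures with their densities and write
\[
\|\mu-\nu\|_\TV=\int|\mu-\nu|,\qquad H_\nu(\mu)=\int\mu\log\frac\mu\nu,\qquad \chi^2_\nu(\mu)=\int\frac{\mu^2}\nu-1,\qquad R_{2,\nu}=\log(1+\chi^2_\nu).
\]
The Wasserstein-2 distance is $W_2$. We say that $\nu$ satisfies the log-Sobolev inequality $c$-LSI if $\mathrm{Ent}_\nu(u^2)\le\frac2c\E_\nu\|\nabla u\|^2$ for all smooth $u$. It satisfies the Poincar\'e inequality $c$-PI if $\mathrm{Var}_\nu(u)\le\frac1c\E_\nu\|\nabla u\|^2$.

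\subsection{The proximal sampler with exact RGO}
From a point $x$, one step of the sampler draws $y\sim\cN(x,\eta I)$ and then moves to a draw from $\pi_y$. Let $K$ be this Markov kernel. Like FYC, we quote its convergence, which is used only in \S\ref{sec:cx}.

\begin{theorem}[\citealp{CCSW}, Theorems 2--4]\label{thm:ideal}
Let $\mu$ be a probability density.

1) If $\nu$ is log-concave, then $H_\nu(\mu K^T)\le W_2^2(\mu,\nu)/(T\eta)$.

2) Under $c$-LSI, $H_\nu(\mu K)\le H_\nu(\mu)/(1+c\eta)^2$ and $R_{2,\nu}(\mu K)\le R_{2,\nu}(\mu)/(1+c\eta)$.

3) Under $c$-PI, $\chi^2_\nu(\mu K)\le\chi^2_\nu(\mu)/(1+c\eta)^2$.
\end{theorem}

\subsection{Talagrand's inequality}
For $\phi=\cN(m,\eta I)$ and every $\mu$ with $H_\phi(\mu)<\infty$, there is a coupling $X\sim\phi$, $X'\sim\mu$ with
\begin{equation}\label{eq:T2}
\E\|X'-X\|^2\le2\eta H_\phi(\mu).
\end{equation}
Talagrand's proof is recalled in \S\ref{app:T2}, so that \S\ref{sec:rgo} is self-contained. By \citet{OV}, \eqref{eq:T2} also holds for any $\phi$ satisfying $(1/\eta)$-LSI.

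\section{Dimension dependence of RGO for semi-smooth potential}\label{sec:rgo}

Algorithm~\ref{alg:rgo} is the RGO of FYC. If $x_y=m$, then $x_y$ is a stationary point of $f+\|\cdot-y\|^2/(2\eta)$, and we have their Algorithm 2. In general we have their Algorithm 3, with the same tolerance. An admissible $x_y$ always exists and is easy to compute (Appendix~\ref{app:opt}).

\begin{algorithm}[ht]
\caption{The RGO of \citet{FYC}}\label{alg:rgo}
Take $x_y$ such that $m:=y-\eta f'(x_y)$ satisfies $\|x_y-m\|\le\frac17\sqrt{d/M}$\;
Set $g(x)=f(x)-\langle f'(x_y),x\rangle$ and $\phi=\cN(m,\eta I)$\;
\Repeat{$U\le\rho/2$}{
Draw $X,Z\sim\phi$ and $U\sim\mathrm{Unif}[0,1]$ independently, and set $\rho=e^{g(Z)-g(X)}$\;
}
\Return $X$, whose density we denote by $\hat\pi_y$\;
\end{algorithm}

The first lemma removes $\alpha$ from the problem.

\begin{lemma}\label{lem:aff}
Condition \eqref{eq:semi} implies, with $M$ as in \eqref{eq:M}, that
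\begin{equation}\label{eq:aff}
\|f'(u)-f'(v)\|\le\sqrt M+\frac M{\sqrt d}\,\|u-v\|\qquad\text{for all }u,v\in\R^d.
\end{equation}
\end{lemma}

The second lemma reduces the cost and the error to a single expectation over one round.

\begin{lemma}\label{lem:dom}
Suppose $\E\rho<\infty$. Then each round accepts with probability at least $1/2$, and
\[
\hat\pi_y\le\big(1+\E(\rho-2)_+\big)\,\pi_y\qquad\text{pointwise.}
\]
\end{lemma}

The third lemma says that moving the mean of $g$ costs entropy.

\begin{lemma}\label{lem:tr}
Let $\phi=\cN(m,\eta I)$. Let $g$ be locally Lipschitz with $\|\nabla g(x)\|\le a+b\|x-m\|$ almost everywhere, where $a,b\ge0$. If $H:=H_\phi(\mu)<\infty$, then
\[
|\E_\mu g-\E_\phi g|\le\big(a+b\sqrt{\eta d}\big)\sqrt{2\eta H}+b\eta H.
\]
\end{lemma}

\begin{theorem}[RGO complexity]\label{thm:main}
Assume \eqref{eq:aff} and $h:=\eta M\le1/49$, and put $\eps=2e^{-1/(36h)}$. For every $y$, the loop of Algorithm~\ref{alg:rgo} evaluates $f$ at most four times in expectation, and
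\[
\hat\pi_y\le(1+\eps)\,\pi_y\qquad\text{pointwise.}
\]
\end{theorem}

\begin{proof}
We have $\nabla g=f'-f'(x_y)$ almost everywhere. By \eqref{eq:aff} and the tolerance on $x_y$, Lemma~\ref{lem:tr} applies with $a=\frac87\sqrt M$ and $b=M/\sqrt d$. Here $a+b\sqrt{\eta d}=(\frac87+\sqrt h)\sqrt M\le\frac97\sqrt M$ and $b\eta\le h$. Therefore, by AM--GM,
\begin{equation}\label{eq:key}
|\E_\mu g-\E_\phi g|\le\tfrac97\sqrt{2hH}+hH\le\frac16+\frac H\lambda,\qquad\text{where }\lambda:=\frac1{6h}>2.
\end{equation}
Take $\mu\propto e^{\pm\lambda g}\phi$. This is a probability measure with finite $H$, because $\lambda|g(x)-g(m)|\le\lambda a\|x-m\|+\|x-m\|^2/(12\eta)$. The definition of $H$ and \eqref{eq:key} give
\[
\log\E_\phi e^{\pm\lambda g}=\pm\lambda\E_\mu g-H\le\pm\lambda\E_\phi g+\lambda/6.
\]
Adding the inequalities for the two signs, we get $\E\rho^\lambda\le e^{\lambda/3}$. Since $(\rho-2)_+^2\le4(\rho/2)^\lambda$ and $\log2>2/3$,
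\begin{equation}\label{eq:excess}
\E(\rho-2)_+^2\le4e^{-\lambda/3}=\eps^2.
\end{equation}
Thus $\E(\rho-2)_+\le\eps$, and Lemma~\ref{lem:dom} finishes the proof.
\end{proof}

The RGO theorems of FYC now follow with the original step sizes.

\begin{corollary}[FYC, Theorems 3, 4 and 7--10]\label{cor}
Assume \eqref{eq:semi}, or only \eqref{eq:aff}. Let $\zeta>0$ and $\eta\le1/(49M\Lambda)$.

1) If $\Lambda=1+\log(1+12/\zeta)$, then $\|\hat\pi_y-\pi_y\|_\TV\le\zeta$.

2) If $\Lambda=2+\log(1+522/\zeta)$, then $\chi^2_{\pi_y}(\hat\pi_y)\le\zeta$.

3) If $\Lambda=2+\log(1+192(d^2+2d)/\zeta^4)$ and $\eta\le1$, then $W_2(\hat\pi_y,\pi_y)\le\zeta$.

\noindent In each case the loop evaluates $f$ at most four times in expectation.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies with $\eps\le2e^{-\Lambda}$. It gives
\[
\|\hat\pi_y-\pi_y\|_\TV=2\int(\hat\pi_y-\pi_y)_+\le2\eps,\qquad
\chi^2_{\pi_y}(\hat\pi_y)=\int\frac{\hat\pi_y}{\pi_y}\,\hat\pi_y-1\le\eps,
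\]
which proves 1) and 2). Part 3) follows from \eqref{eq:excess} by moving only the truncated mass; see \S\ref{app:w2}.
\end{proof}

No concentration inequality was used above. As the one in FYC is of interest in itself, we show that it also comes from Lemma~\ref{lem:tr}.

\begin{theorem}[Gaussian concentration]\label{thm:conc}
Let $X\sim\cN(m,\eta I)$, and let $\ell$ satisfy \eqref{eq:semi} with $\ell'(m)=0$. For every $t>0$,
\begin{equation}\label{eq:conc}
\Pr\Big(\ell(X)-\E\ell(X)\ge L_\alpha\eta^{\frac{1+\alpha}2}\sqrt{2t}\,\big(\sqrt d+\sqrt{t/2}\big)^\alpha\Big)\le e^{-t}.
\end{equation}
Consequently, for all $r>0$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:fyc}
\Pr\big(\ell(X)-\E\ell(X)\ge r\big)\le(1-\theta)^{-d/2}\exp\Big(-\frac{C\,\theta^{\frac\alpha{1+\alpha}}(r/L_\alpha)^{\frac2{1+\alpha}}}\eta\Big),
\end{equation}
where $C=(1+\alpha)(2/\pi^2)^{\frac1{1+\alpha}}(2\alpha)^{-\frac\alpha{1+\alpha}}$ and $0^0=1$.
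\end{theorem}

\noindent\textbf{Sketch of proof for Theorem~\ref{thm:conc}:} Apply Lemma~\ref{lem:tr} to the Gaussian conditioned on the deviation event, with a tangent line of $s\mapsto s^\alpha$ as the affine bound. The details are in Appendix~\ref{app:conc}.

\begin{remark}
Inequality \eqref{eq:fyc} is Theorem 2 of FYC, with the same constant; their parameter is $\epsilon=\theta d$. At $\alpha=0$, \eqref{eq:conc} gives the optimal bound $e^{-r^2/(2L_0^2\eta)}$. The proof uses only \eqref{eq:T2} and the second moment of $X$. Hence \eqref{eq:conc} holds for any law satisfying $(1/\eta)$-LSI, with $d$ replaced by $\E\|X-m\|^2/\eta$. This answers the third question in the concluding section of FYC.
\end{remark}

\section{Complexity bounds of proximal sampling for semi-smooth potential}\label{sec:cx}

Let $\hat\mu_t$ be the law after $t$ steps of the proximal sampler started from $\mu_0$, with Algorithm~\ref{alg:rgo} as the RGO. Integrating Theorem~\ref{thm:main} over $y$ gives
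\begin{equation}\label{eq:chain}
\hat\mu_{t+1}\le(1+\eps)\,\hat\mu_tK,\qquad\text{and hence}\qquad\hat\mu_T\le(1+\eps)^T\mu_0K^T.
\end{equation}
This is all we need to know about the accumulated error. In both propositions below we take
\begin{equation}\label{eq:step}
\eta=\frac1{49M\Lambda},\qquad\Lambda=4\log\big(10^4\kappa(1+1/\delta)\big),
\end{equation}
where $\delta$ is the accuracy and $\kappa\ge1$ is given in the statement. Each step computes one point $x_y$ and uses at most four values of $f$ in expectation. The proofs are in \S\ref{app:cx}.

\subsection{Strongly convex potentials and isoperimetric inequalities}

\begin{proposition}\label{prop:iso}
Assume \eqref{eq:aff}. Suppose that $\nu$ satisfies $c$-LSI and $D\in\{H_\nu,R_{2,\nu}\}$, or that $\nu$ satisfies $c$-PI and $D=\chi^2_\nu$. Let $\delta>0$ and $\kappa=\max\{1,M/c\}$. Then $D(\hat\mu_T)\le\delta$ for every
\[
T\ge98\,\kappa\Lambda\log\big(2+2D(\mu_0)/\delta\big).
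\]
\end{proposition}

A $\beta$-strongly convex $f$ gives $\beta$-LSI, and an $L_1$-smooth $f$ has $M=L_1\sqrt d$. In that case the bound is $\tilde\cO(L_1\sqrt d/\beta)$. The other metrics in FYC follow from the standard comparisons
\[
\|\mu-\nu\|_\TV^2\le\min\{2H_\nu(\mu),\chi^2_\nu(\mu)\},\qquad W_2^2(\mu,\nu)\le\tfrac2cH_\nu(\mu)\ \text{ under $c$-LSI}.
\]
For example, under LSI, total variation $\delta<1$ takes $\cO(\kappa\log(2\kappa/\delta)\log(2+H_\nu(\mu_0)/\delta))$ steps. For $W_2$ accuracy $\delta$, apply the proposition with accuracy $c\delta^2/2$.

\subsection{Convex potentials}

\begin{proposition}\label{prop:cvx}
Assume \eqref{eq:aff} and that $f$ is convex. Let $\delta\in(0,1)$ and $\kappa=\max\{1,MW_2^2(\mu_0,\nu)/\delta^2\}$. Then $\|\hat\mu_T-\nu\|_\TV\le\delta$ for $T=\lceil392\,\kappa\Lambda\rceil=\cO(\kappa\log(2\kappa/\delta))$.
\end{proposition}

\section{Proximal sampling for composite potentials}\label{sec:comp}

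Let $f=\sum_{j=1}^nf_j$, where $f_j$ is $L_{\alpha_j}$-$\alpha_j$-semi-smooth, and let $M_j$ be the constant \eqref{eq:M} of $f_j$. Apply Lemma~\ref{lem:aff} to each $f_j$ and add. Since $\sum_jM_j\le(\sum_j\sqrt{M_j})^2$, the function $f$ satisfies \eqref{eq:aff} with
\[
M=\Big(\sum_{j=1}^n\sqrt{M_j}\Big)^2=\Big(\sum_{j=1}^nL_{\alpha_j}^{\frac1{1+\alpha_j}}d^{\frac{\alpha_j}{2(1+\alpha_j)}}\Big)^2.
\]
This is exactly the constant $M_{L,d}$ of FYC. So Theorem~\ref{thm:main}, Corollary~\ref{cor} and Propositions~\ref{prop:iso} and~\ref{prop:cvx} apply unchanged. In particular we obtain their Theorems 5 and 6, without the factor $n$ inside the logarithm.

\section{Concluding remark}\label{sec:end}

The dimension dependence of the RGO can be read off from Lemma~\ref{lem:tr}. At distance $\sqrt{\eta d}$ from the center, the gradient of $g$ has size about $L_\alpha(\eta d)^{\alpha/2}$. A tilt with bounded entropy moves the proposal by only $\cO(\sqrt\eta)$. The product of the two is small precisely when $\eta M$ is small.

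The pointwise bound is one-sided. It controls every R\'enyi divergence of $\hat\pi_y$ relative to $\pi_y$, but by itself not those in the reverse order. It would be interesting to know whether the gradient-only sampler of \citet{CCDR} has an equally short analysis.

\appendix

\section{Proof of technical lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{lem:aff}}
For $s\ge0$ put $w=s\sqrt{M/d}$. Then $L_\alpha s^\alpha=\sqrt M\,w^\alpha\le\sqrt M(1+w)$. \qed

\subsection{Proof of Lemma~\ref{lem:dom}}
Let $\bar\rho=\min\{\rho,2\}$. Completing the square gives $\pi_y\propto e^{-g}\phi$, and $\E[\rho\mid X=x]$ is proportional to $e^{-g(x)}$. Given $(X,Z)$, a round accepts with probability $\bar\rho/2$. Hence
\begin{equation}\label{eq:dens}
\pi_y(x)=\phi(x)\frac{\E[\rho\mid X=x]}{\E\rho},\qquad\hat\pi_y(x)=\phi(x)\frac{\E[\bar\rho\mid X=x]}{\E\bar\rho}.
\end{equation}
Exchanging $X$ and $Z$ turns $\rho$ into $1/\rho$, and $\min\{\rho,2\}+\min\{1/\rho,2\}\ge2$. So $\E\bar\rho\ge1$, which is the first claim. Since $\bar\rho\le\rho$,
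\[
\frac{\hat\pi_y}{\pi_y}\le\frac{\E\rho}{\E\bar\rho}=1+\frac{\E(\rho-2)_+}{\E\bar\rho}\le1+\E(\rho-2)_+.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:tr}}
Integrating the gradient bound along the segment from $x$ to $x'$ gives
\[
|g(x')-g(x)|\le\big(a+b\|x-m\|\big)\|x'-x\|+\tfrac b2\|x'-x\|^2.
\]
(If $g$ is not $C^1$, this holds for almost all pairs by Fubini's theorem, and then for all pairs by continuity.) Take expectations under the coupling \eqref{eq:T2}, and use Cauchy--Schwarz with $\E\|X-m\|^2=\eta d$. \qed

\subsection{Talagrand's proof of \eqref{eq:T2}}\label{app:T2}
By scaling, let $\phi$ be standard. Finite entropy implies that $\mu$ has a finite second moment. Suppose first that $d=1$, and let $S$ be the nondecreasing map with $S(X)\sim\mu$ for $X\sim\phi$. Differentiating the identity $F_\mu\circ S=F_\phi$ between distribution functions gives $\mu(S)S'=\phi$ almost everywhere. Monotonicity and integration by parts give $\E S'(X)\le\int\phi\,dS=\E[XS(X)]$. Using $\log S'\le S'-1$ and $\E X^2=1$,
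\[
H_\phi(\mu)=\E\Big[\frac{S(X)^2-X^2}2-\log S'(X)\Big]\ge\E\Big[\frac{S(X)^2+X^2}2-XS(X)\Big]=\frac12\E(S(X)-X)^2.
\]
For general $d$, build $X'_i$ from $X_i$ by the map $S$ of the conditional law under $\mu$ of the $i$th coordinate given $X'_1,\dots,X'_{i-1}$. Sum the one-dimensional inequalities using the chain rule for entropy. \qed

\section{Gaussian concentration inequality}\label{app:conc}

We prove Theorem~\ref{thm:conc}. After rescaling $x$ and $\ell$, we may assume $m=0$ and $\eta=L_\alpha=1$, so that $\|\nabla\ell(x)\|\le\|x\|^\alpha$ almost everywhere.

Suppose the event $A=\{\ell-\E_\phi\ell\ge r\}$, with $r>0$, has probability $e^{-t}>0$. Then $\mu=\phi(\cdot\mid A)$ has $H_\phi(\mu)=t$. Put $w=\sqrt{2t}$ and $u=\sqrt d+w/2$. Let $a+bs$ be the tangent line at $s=u$ of the concave function $s^\alpha$. Lemma~\ref{lem:tr} gives
\[
r\le\E_\mu\ell-\E_\phi\ell\le w(a+bu)=wu^\alpha.
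\]
Since $wu^\alpha$ is strictly increasing in $t$, this proves \eqref{eq:conc}.

For \eqref{eq:fyc}, choose $t$ so that $r=wu^\alpha$. Weighted AM--GM and $\pi^2\ge8$ give
\[
C\theta^{\frac\alpha{1+\alpha}}r^{\frac2{1+\alpha}}
=(1+\alpha)\Big(\frac{2w^2}{\pi^2}\Big)^{\frac1{1+\alpha}}\Big(\frac{\theta u^2}{2\alpha}\Big)^{\frac\alpha{1+\alpha}}
\le\frac{w^2}4+\frac{\theta u^2}2,
\]
where the last factor of the middle expression is $1$ if $\alpha=0$. By Cauchy--Schwarz, $u^2\le\frac d{1-\theta/2}+\frac{w^2}{2\theta}$. Comparing power series, $\frac\theta{1-\theta/2}\le-\log(1-\theta)$. So the right-hand side is at most $t-\frac d2\log(1-\theta)$, and \eqref{eq:conc} implies \eqref{eq:fyc}. \qed

\section{Proof of the remaining results}

\subsection{Proof of Corollary~\ref{cor}, part 3}\label{app:w2}
Let $p=\E\bar\rho/\E\rho$. By \eqref{eq:dens},
\[
\pi_y=p\hat\pi_y+\omega,\qquad\omega(x)=\phi(x)\frac{\E[(\rho-2)_+\mid X=x]}{\E\rho}.
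\]
Since $\E\rho\ge\E\bar\rho\ge1$, we have $1-p\le\eps$ and $\hat\pi_y\le2\phi$. Leave the mass $p\hat\pi_y$ in place, and couple $(1-p)\hat\pi_y$ with $\omega$ in any way. Using $\|x-x'\|^2\le2\|x-m\|^2+2\|x'-m\|^2$, then Cauchy--Schwarz and \eqref{eq:excess},
\[
W_2^2(\hat\pi_y,\pi_y)\le4\eps\,\E\|X-m\|^2+2\,\E\big[\|X-m\|^2(\rho-2)_+\big]
\le4\eps\eta d+2\eps\eta\sqrt{d^2+2d}\le8\eps\eta d.
\]
As $\eta\le1$ and $\eps\le2e^{-\Lambda}$, we get $W_2^4\le256d^2e^{-2\Lambda}\le\zeta^4$. \qed

\subsection{Proof of Propositions~\ref{prop:iso} and~\ref{prop:cvx}}\label{app:cx}
Put $q=1/(49\kappa\Lambda)$. From $\eps\le2e^{-\Lambda}$ and $\Lambda e^{-\Lambda/4}\le4$, the choice \eqref{eq:step} gives
\begin{equation}\label{eq:small}
\eps\le\sqrt\eps\le\min\{\delta,1\}\,q/24.
\end{equation}

\paragraph{Proposition~\ref{prop:iso}}
We first claim that, for each of the three divergences, $\hat\mu\le(1+\eps)\mu$ implies
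\begin{equation}\label{eq:pert}
D(\hat\mu)\le(1+\eps)^2D(\mu)+3\sqrt\eps.
\end{equation}
For $\chi^2_\nu$ and $R_{2,\nu}$ this follows from $\int\hat\mu^2/\nu\le(1+\eps)^2\int\mu^2/\nu$. For $H_\nu$, write $(1+\eps)\mu=\hat\mu+\eps\mu'$ with $\mu'$ a probability density. Using $\mu\ge\hat\mu/(1+\eps)$ and $\mu\ge\mu'/(1+1/\eps)$,
\[
(1+\eps)H_\nu(\mu)=\int\hat\mu\log\frac\mu\nu+\eps\int\mu'\log\frac\mu\nu
\ge H_\nu(\hat\mu)-\log(1+\eps)-\eps\log(1+1/\eps).
\]
Since $\log(1+s)\le\sqrt s$, the claim follows.

Now $c\eta\ge q$ and $q\le1/49$. Combining \eqref{eq:chain}, \eqref{eq:pert}, Theorem~\ref{thm:ideal} and \eqref{eq:small},
\[
D(\hat\mu_{t+1})\le\frac{(1+\eps)^2}{1+q}D(\hat\mu_t)+3\sqrt\eps\le\Big(1-\frac q2\Big)D(\hat\mu_t)+\frac{\delta q}8.
\]
Hence $D(\hat\mu_T)\le e^{-qT/2}D(\mu_0)+\delta/4$, which is at most $\delta$ for the stated $T$. \qed

\paragraph{Proposition~\ref{prop:cvx}}
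We have $T\eta\ge8W_2^2(\mu_0,\nu)/\delta^2$. Theorem~\ref{thm:ideal} and Pinsker's inequality give $\|\mu_0K^T-\nu\|_\TV\le\delta/2$. Also $T\le9/q$, so \eqref{eq:small} gives $T\eps\le9\delta^2q/24^2\le\delta/8$. By \eqref{eq:chain},
\[
\|\hat\mu_T-\mu_0K^T\|_\TV\le2(e^{T\eps}-1)\le\delta/2.\tag*{\qed}
\]

\section{Computing the approximate proximal point}\label{app:opt}

FYC find $x_y$ by an accelerated gradient method. Under \eqref{eq:aff} and $\eta M\le1/49$, plain iteration suffices. Let $x^0=y$ and $x^{k+1}=y-\eta f'(x^k)$. The residual $r_k=\|x^k-x^{k+1}\|$ is the quantity tested in line 1 of Algorithm~\ref{alg:rgo} for $x_y=x^k$. By \eqref{eq:aff},
\[
r_{k+1}=\eta\|f'(x^k)-f'(x^{k+1})\|\le\frac1{49\sqrt M}+\frac{r_k}{49},
\qquad\text{so}\qquad
r_k\le\frac1{48\sqrt M}+49^{-k}\eta\|f'(y)\|.
\]
The tolerance $\frac17\sqrt{d/M}$ is therefore reached after $\cO\big(\log(2+\|f'(y)\|/\sqrt{Md})\big)$ evaluations of $f'$.

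\end{document}
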